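# Sharp GMRES convergence for the block ε-circulant all-at-once preconditioner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ng proved that GMRES with the block ε-circulant preconditioner converges at a mesh-independent rate when $\epsilon\lesssim\sqrt\tau$, where $\tau=T/N$ is the time step. We determine the worst-case convergence in the whole range $0<\epsilon\le1$, with matching upper and lower bounds. For diffusion problems, the worst relative residual after $k$ steps is of order $\min\{1,\sqrt N\rho^k\}$, where $\rho\approx\epsilon/4$ for small $\epsilon$. GMRES restarted every $m$ steps converges from every initial guess if and only if $\epsilon\lesssim\tau^{1/(2m)}$. An explicit choice of initial guess removes the factor $\sqrt N$ and gives mesh-independent convergence for fixed $\epsilon$. For the heat equation this convergence is superlinear, even at $\epsilon=1$. We also treat non-normal spatial operators and BDF schemes.

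## 1. Setting and previous results

Let $M,K\in\mathbb R^{J\times J}$ be the mass and stiffness matrices, with $M$ symmetric positive definite (SPD). Let $N\ge3$ and $\tau=T/N$. A one-step scheme $A_0u^n=A_1u^{n-1}+\tau f^n$, with $A_0$ invertible, gives the all-at-once system $Lu=\mathbf f$. The matrix and its preconditioner are
$$L=I\otimes A_0-Z_0\otimes A_1,\qquad P=I\otimes A_0-Z_\epsilon\otimes A_1,\qquad 0<\epsilon\le1 .$$
Here $Z_\epsilon\in\mathbb R^{N\times N}$ has ones on the subdiagonal, $\epsilon$ in the top right corner, and zeros elsewhere. Backward Euler has $A_0=M+\tau K$ and $A_1=M$. Put
$$G=A_0^{-1}A_1,\qquad A=P^{-1}L,\qquad c_0=\kappa_2(M)^{1/2}.$$

On $H=\mathbb R^J$ we use the norm $\|v\|^2=v^TMv$, and on $H^N$ the norm $\|y\|^2=\sum_n\|y^n\|^2$. GMRES for $Au=P^{-1}\mathbf f$ produces residuals with
$$\|r_k\|=\min\{\|p(A)r_0\|:\deg p\le k,\ p(0)=1\}.$$
Its worst case is
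$$W_k=\max_{r_0\ne0}\|r_k\|/\|r_0\|.$$
Passing to the Euclidean norm changes any ratio of two norms by a factor of at most $c_0$. Our bounds for unrestarted GMRES therefore hold for Euclidean GMRES up to that factor. GMRES($m$) means GMRES restarted every $m$ steps.

**Known GMRES bounds.** McDonald, Pestana and Wathen [2] introduced the case $\epsilon=1$ and proved termination within $J+1$ steps. The main theorem of Lin and Ng [1] concerns backward Euler with $K$ SPD. It states that for $0<\eta<1$,
$$\epsilon\le b_N:=\frac{\eta}{\eta+c_0\sqrt N}\quad\Longrightarrow\quad\|r_k\|_2\le\Big(\frac{2\sqrt\eta}{1+\eta}\Big)^k\|r_0\|_2. \tag{1}$$
The proof requires the symmetric part of $A$ to be positive definite. Zhao, Li, Gu and Oosterlee [6] extend this approach to Crank–Nicolson with normal spatial matrices.

For exponential integrators, Garai and Chamakuri [7] obtain the bound $(\epsilon/(1-\epsilon))^k$ times an eigenvector condition number. They also compute that positive definiteness holds for $\epsilon<2/(1+\sqrt N)$. (Their lemma is stated with $2$ in place of $N$. The remark in Section 4 shows that $N$ is needed.)

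**Known bounds for the stationary iteration.** Gander and Wu [3] and Wu, Zhou and Zhou [4] prove the contraction factor $\epsilon/(1-\epsilon)$ in a maximum norm in time, for $\epsilon<1/2$. For diffusion, $\epsilon$ may be multiplied by the decay factor over $[0,T]$. For multistep schemes, [4, 5] give $c\epsilon/(1-c\epsilon)$ with a stability constant $c$. For normal contractions $G$, the one-step results imply
$$W_k\le\sqrt N\,\big(\epsilon/(1-\epsilon)\big)^k. \tag{2}$$
See [8] for a survey. I know of no earlier lower bounds on $W_k$ for general $k$.

## 2. Results

Define
$$F(t)=\frac{4t}{4+t^2}\quad(0\le t\le2),\qquad F(t)=1\quad(t\ge2).$$
Let $\mathcal Q_k$ be the set of real polynomials $q$ with $\deg q\le k-1$ and $q(0)=1$. Our main tool applies to general low-rank perturbations of the identity.

**Theorem 1.** *Let $X,Y$ be finite-dimensional real inner product spaces with $\dim X>2\dim Y>0$. Let $E:Y\to X$ be an isometry. Let $U:Y\to X$ be linear, with $\|E^*Uv\|\le\nu\|Uv\|$ for all $v$ and some $0\le\nu<1$. Put*
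$$A=I+UE^*,\qquad B=I+E^*U,\qquad \psi_k=\max_{\|v\|=1}\ \min_{q\in\mathcal Q_k}\|Uq(B)v\|.$$
*Then for every $k\ge1$,*
$$F\big((1-\nu)\psi_k\big)\le W_k\le\min\big\{\psi_k,\ F\big((1+\nu)\psi_k\big)\big\}.$$
*In particular $|W_k-F(\psi_k)|\le\nu F(\psi_k)$, and $W_k=1$ whenever $(1-\nu)\psi_k\ge2$.*

Section 4 shows that $P^{-1}L$ has this form with $\nu=N^{-1/2}$ when $\|G\|\le1$. For each such problem, $W_k$ therefore equals $F(\psi_k)$ up to a relative error of $N^{-1/2}$.

Fix $g\in(0,1]$ and consider two classes of problems.

- **(C)** $\|G\|\le g$. With $g=1$ this includes backward Euler and Crank–Nicolson whenever $K+K^T\succeq0$. The matrix $G$ need not be normal or diagonalizable.
- **(S)** $G$ is self-adjoint on $H$, with spectrum in $[0,g]$. This includes the setting of Lin and Ng.

Put
$$\gamma=g^N,\qquad\delta=\epsilon\gamma,\qquad\Gamma=\Big(\sum_{n=0}^{N-1}g^{-2n}\Big)^{1/2},\qquad\rho=\frac{1-\sqrt{1-\delta}}{1+\sqrt{1-\delta}}.$$
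We assume $\delta<1$ throughout. Note that $\sqrt N\le\Gamma\le\sqrt N/\gamma$. **For $\epsilon<1$ one may take $g=1$, so that $\delta=\epsilon$ and $\Gamma=\sqrt N$.**

In class (S), let $x_1\ge x_2\ge\cdots$ be the eigenvalues of $G^N$, with $x_j=0$ for $j>J$. In the setting of Lin and Ng, let $0<\mu_1\le\dots\le\mu_J$ be the eigenvalues of $M^{-1}K$. Then
$$x_j=(1+\tau\mu_j)^{-N}\le(1+T\mu_j)^{-1}. \tag{3}$$
One may then take $\gamma=(1+T\mu_1)^{-1}$, so $\epsilon=1$ is allowed as well.

**Theorem 2 (sharp worst case).** *Let $k\ge1$.*

*(a) The suprema over class (S), with $J$ arbitrary, satisfy*
$$\frac{2\Gamma\rho^k}{(1-\rho^k)^2}\le\sup\psi_k\le\frac{8\Gamma\rho^k}{(1-\rho^k)^2}$$
*and*
$$\min\{1,(1-N^{-1/2})\Gamma\rho^k\}\le\sup W_k\le\min\{1,10\,\Gamma\rho^k\}.$$
*The lower bounds hold for a backward Euler problem with $J=k$, $M=I$ and diagonal $K\succeq0$. This $K$ is positive definite if $g<1$.*

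*(b) Over class (C),*
$$\max\psi_k=\frac{\Gamma\delta^k}{1-\delta^k}.$$
*The maximum is attained by a Crank–Nicolson problem. Hence $W_k\le\Gamma\delta^k/(1-\delta^k)$, and $\sup W_k$ equals $F(\Gamma\delta^k/(1-\delta^k))$ up to a relative error of $N^{-1/2}$.*

The base $\epsilon/(1-\epsilon)$ in (2) is thus replaced by the optimal bases $\rho$ and $\epsilon$. For example, take $N=10^6$ and $\epsilon=1/2$, where (1) and (2) give no information. In class (S) with $g=1$, 15 steps always reduce the residual by a factor $10^{-7}$, and 13 steps do not always do so.

**Theorem 3 (the threshold for ε).** *Fix $m\ge1$. Both statements hold for GMRES in the norm $\|\cdot\|$ and for Euclidean GMRES.*

*(a) Suppose $\|G\|\le1$ and $\epsilon^m\le b_N$, with $b_N$ as in (1). Then every cycle of GMRES($m$) multiplies the residual norm by at most $\eta$.*

*(b) Consider backward Euler with $K$ SPD. Suppose $M^{-1}K$ has $m$ eigenvalues in $(0,\Lambda]$ at mutual distances at least $\Delta>0$. There is a constant $C=C(m,T,\Lambda,\Delta)$ with the following property. If $\epsilon^m\ge Cc_0/\sqrt N$, then there is an initial guess with $r_0\neq0$ from which GMRES($m$) never moves.*

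For $m=1$, part (a) gives (1) with a smaller factor and without symmetry of $K$. For normal $G$, the order $N^{-1/(2m)}$ in (a) can also be read off from (2). Part (b) shows that this order is optimal.

The hypothesis of (b) holds, with mesh-independent $\Lambda$ and $\Delta$, for all sufficiently fine discretizations of a fixed heat equation on a bounded domain, provided the discrete eigenvalues converge. For such a family with bounded $c_0$, the threshold is $\epsilon\asymp\tau^{1/(2m)}$.

This also settles the question for unrestarted GMRES on such a family: *a mesh-independent bound $W_k\le C'\vartheta^k$ with $\vartheta<1$ holds for large $N$ if and only if $\epsilon=O(\tau^a)$ for some $a>0$.* For necessity, apply (b) with $m$ so large that $C'\vartheta^m<1$. For sufficiency, apply (a) with $m>1/(2a)$ and $\eta=1/2$.

The obstruction disappears with a suitable initial guess. Call
$$y_0=\tilde y+P^{-1}(\mathbf f-L\tilde y),\qquad\tilde y\text{ arbitrary},$$
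a *corrected start*. The simplest one is $y_0=P^{-1}\mathbf f$.

**Theorem 4 (mesh independence for fixed ε).** *From a corrected start, the following hold for every right-hand side.*

*(a) In class (C), $\|r_k\|\le\delta^k\|r_0\|$, for GMRES and for GMRES($m$) with any $m\ge1$.*

*(b) In class (S), GMRES satisfies $\|r_k\|\le\min\{2\rho^k,\ \epsilon^kx_1\cdots x_k\}\,\|r_0\|$.*

*Moreover, $y_0=P^{-1}\mathbf f$ gives $\sqrt\tau\,\|r_0\|\le\sqrt T\,\epsilon(1-\delta)^{-2}\|u^N\|$.*

The last estimate bounds the initial residual in the discrete $L^2(0,T;L^2)$ norm, so no factor $\sqrt N$ is hidden in $r_0$.

**Theorem 5 (a fixed heat equation).** *Consider backward Euler with $K$ SPD, and fix $T$ and $\epsilon\in(0,1]$. Assume $\mu_j\ge cj^{2/d}$ with $c>0$ independent of the mesh.*

*(a) From a corrected start, $\|r_k\|\le(\epsilon/(cT))^k\,(k!)^{-2/d}\,\|r_0\|$.*

*(b) From any initial guess, $O((\log N)^{d/(d+2)})$ steps reach any fixed relative tolerance, uniformly in $J$.*

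*(c) Take central differences for $u_t=u_{xx}$ on $(0,\pi)$ with Dirichlet conditions and $J\ge\log N$. Put $k_N=(3\log N/(2T))^{1/3}$ and fix $0<\omega<1$. As $N\to\infty$, we have $W_k\to0$ for $k\ge(1+\omega)k_N$, and eventually $W_k=1$ for $k\le(1-\omega)k_N$.*

The assumption on $\mu_j$ holds for conforming finite elements for a uniformly elliptic Dirichlet problem on a bounded domain in $\mathbb R^d$, by the min–max principle and Weyl's law. With $\epsilon=1$, part (a) gives mesh-independent convergence for the original preconditioner of [2] from a corrected start. Lin and Ng [1] note that independence of the spatial mesh had not been proved for that preconditioner.

**Credit for techniques.** The low-rank structure comes from [1, 2], and Gander and Palitta [9] use it to build a different solver. Starting a Krylov method in an invariant subspace is a familiar device from domain decomposition. Chebyshev estimates [12] and the annihilation of outlying eigenvalues [10] are classical. The function $F$ is the one-step worst case for a $2\times2$ shear; see [11] for GMRES on Jordan blocks.

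## 3. Proof of Theorem 1

The maxima defining $W_k$ and $\psi_k$ exist, because an infimum of continuous functions is upper semicontinuous. Write $\psi=\psi_k$.

Every polynomial of degree at most $k$ has the form $p(\lambda)=c+(1-\lambda)q(\lambda)$ with $\deg q\le k-1$. Since $AU=UB$,
$$p(A)=cI-Uq(B)E^*,\qquad p(0)=c+q(0). \tag{4}$$
Let $\Pi=I-EE^*$ be the orthogonal projection onto $(\operatorname{ran}E)^\perp$.

**Upper bound.** Let $\|r\|=1$. Choose $q\in\mathcal Q_k$ so that $\xi=Uq(B)E^*r$ satisfies $\|\xi\|\le\psi\|E^*r\|$. For $0\le c\le1$, the polynomial $p=c+(1-c)(1-\lambda)q$ has $p(0)=1$ and
$$p(A)r=cr-(1-c)\xi.$$
Taking $c=0$ gives $W_k\le\psi$. This step uses neither $\nu$ nor the assumption on dimensions.

Write $\|E^*\xi\|=\nu'\|\xi\|$ with $0\le\nu'\le\nu$, and put $s=(1-c)\psi$. Estimating $E^*p(A)r$ and $\Pi p(A)r$ separately gives
$$\|p(A)r\|\le\left\|\begin{pmatrix}c+s\nu'&0\\ s\sqrt{1-\nu'^2}&c\end{pmatrix}\begin{pmatrix}\|E^*r\|\\ \|\Pi r\|\end{pmatrix}\right\|_2.$$
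The vector on the right has length 1. The largest singular value of the matrix is
$$\tfrac12\Big(\sqrt{4c^2+4cs\nu'+s^2}+s\Big)\le\tfrac12\Big(\sqrt{4c^2+s^2}+(1+\nu)s\Big).$$
With $h=(1+\nu)\psi/2$, it follows that
$$\|p(A)r\|\le\sqrt{c^2+(1-c)^2h^2}+(1-c)h.$$
If $h<1$, take $c=2h^2/(1+h^2)$. The square root then equals $h$, and the right side equals $2h/(1+h^2)=F(2h)$. If $h\ge1$, the claim is the trivial bound $W_k\le1$.

**Lower bound.** Assume $\psi>0$. Let $v$ attain the maximum defining $\psi$, and put
$$e=Ev,\qquad\mathcal K=\{Uq(B)v:\deg q\le k-1\}.$$
We have $|q(0)|\le\|Uq(B)v\|/\psi$ whenever $\deg q\le k-1$. Hence $\ell(Uq(B)v)=q(0)$ defines a linear functional on $\mathcal K$ of norm at most $1/\psi$.

Now put
$$h=\min\{1,(1-\nu)\psi/2\},\qquad\sigma=\frac{2h}{1+h^2}=F((1-\nu)\psi),\qquad\kappa=\sqrt{1-\nu^2}.$$
Choose $\theta\in[0,\pi/2)$ with $\cos\theta=\sigma$. Then $\sigma=h(1+\sin\theta)$.

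Choose $\chi\in[\pi/2,\pi)$ with $\cos\chi=-\min\{\nu,\sigma\}$. Set $\alpha=(\chi-\theta)/2$, $\beta=(\chi+\theta)/2$, and
$$a=\cos\alpha\cos\beta=\tfrac12(\sigma+\cos\chi),\qquad b=\cos\alpha\sin\beta=\tfrac12(\sin\chi+\sin\theta).$$
Then $0\le2a\le1-\nu$ and $2b\ge\kappa+\sin\theta>0$. Therefore
$$2(\kappa b-\nu a)\ge1-\nu+\kappa\sin\theta\ge(1-\nu)(1+\sin\theta)\ge2\sigma/\psi. \tag{5}$$

For $\xi\in\mathcal K$ we have $|\langle\xi,e\rangle|\le\nu\|\xi\|$ and $\|\Pi\xi\|\ge\kappa\|\xi\|$. By (5),
$$|\sigma\ell(\xi)+a\langle\xi,e\rangle|\le(\sigma/\psi+\nu a)\|\xi\|\le b\|\Pi\xi\|.$$
The Riesz representation theorem gives $w\in\Pi\mathcal K$ with $\|w\|\le1$ and
$$a\langle\xi,e\rangle+b\langle\xi,w\rangle=-\sigma\ell(\xi)\qquad(\xi\in\mathcal K). \tag{6}$$
Since $\dim X>2\dim Y$, some nonzero vector is orthogonal to both $\mathcal K$ and $\operatorname{ran}E$. Adding a multiple of it to $w$, we arrange $\|w\|=1$ while keeping (6) and $E^*w=0$.

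Define the unit vectors
$$r=e\cos\alpha+w\sin\alpha,\qquad r'=e\cos\beta+w\sin\beta.$$
Then $\langle r,r'\rangle=\sigma$ and $E^*r=v\cos\alpha$. Take $p$ as in (4), and let $\xi=Uq(B)v$. By (6),
$$\langle p(A)r,r'\rangle=c\sigma-a\langle\xi,e\rangle-b\langle\xi,w\rangle=\sigma(c+q(0))=\sigma p(0).$$
So $\|p(A)r\|\ge\sigma$ whenever $p(0)=1$. This proves the lower bound.

Finally, $|W_k-F(\psi)|\le\nu F(\psi)$ follows because $F(t)/t$ is nonincreasing. ∎

## 4. The all-at-once matrix

Define $E^*y=y^N$ and $Vv=(Gv;G^2v;\dots;G^Nv)$. Then $LVv=(A_1v;0;\dots;0)$, so
$$P=L(I-\epsilon VE^*),\qquad E^*V=G^N.$$
Since $\|\epsilon G^N\|\le\delta<1$, the matrix $B=(I-\epsilon G^N)^{-1}$ exists. Direct multiplication shows that $P$ is invertible and that
$$A=I+UE^*,\quad U=\epsilon VB,\quad B=I+E^*U,\quad AV=VB,\quad E^*A=BE^*. \tag{7}$$
The bound $\|G\|\le g\le1$ gives
$$\sqrt N\,\|G^Nv\|\le\|Vv\|\le\gamma\Gamma\|v\|\le\sqrt N\,\|v\|. \tag{8}$$
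Theorem 1 therefore applies with $\nu=N^{-1/2}$. In the Euclidean norm it applies with $\nu=c_0N^{-1/2}$, provided this is less than 1. By (8), every $q\in\mathcal Q_k$ satisfies
$$\psi_k\le\Gamma\,\|\delta Bq(B)\|. \tag{9}$$

*Remark.* For $G=I$ we have $\psi_1=\sqrt N\epsilon/(1-\epsilon)$. Theorem 1 gives $W_1=1$ for $\epsilon>2/(1+\sqrt N)$, both for $G=I$ and for all contractions sufficiently close to $I$. The symmetric part of $A$ is then not positive definite.

**Lemma 6.** *Suppose $G$ is in class (C) and has orthonormal eigenvectors $\phi_1,\dots,\phi_k$ with eigenvalues $g_j\ne0$. Suppose the numbers $x_j=g_j^N$, in any order, are distinct. Put*
$$\lambda_j=\frac1{1-\epsilon x_j},\qquad\ell_j=\prod_{i\ne j}\frac{\lambda_i}{\lambda_i-\lambda_j}.$$
*Then $\psi_k\ge\Gamma/\Sigma$, where*
$$\Sigma=\sum_{j=1}^k\frac{|\ell_j|}{|\lambda_j-1|}=\epsilon^{-k}\sum_{j=1}^k\frac{|1-\epsilon x_j|^k}{|x_j|\prod_{i\ne j}|x_i-x_j|}. \tag{10}$$
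*The same holds for a complex diagonal $G$, regarded as a real matrix of twice the size.*

*Proof.* Put $d_j=|\lambda_j-1|=\epsilon|x_j\lambda_j|$. The vectors $U\phi_j$ are orthogonal, and
$$\|U\phi_j\|^2=d_j^2\sum_{n=0}^{N-1}|g_j|^{-2n}\ge\Gamma^2d_j^2.$$
Take the unit vector $v=\sum_j\big(|\ell_j|/(d_j\Sigma)\big)^{1/2}\phi_j$. For $q\in\mathcal Q_k$, Lagrange interpolation gives $1=\sum_j\ell_jq(\lambda_j)$. By Cauchy–Schwarz,
$$\|Uq(B)v\|^2\ge\frac{\Gamma^2}{\Sigma}\sum_j|\ell_j|\,d_j\,|q(\lambda_j)|^2\ge\frac{\Gamma^2}{\Sigma^2}\Big(\sum_j|\ell_jq(\lambda_j)|\Big)^2\ge\frac{\Gamma^2}{\Sigma^2}.$$
The second form of $\Sigma$ follows from $\lambda_i/(\lambda_i-\lambda_j)=(1-\epsilon x_j)/(\epsilon(x_i-x_j))$. In the complex case, identifying $\mathbb C$ with $\mathbb R^2$ preserves norms and the action of real polynomials. ∎

## 5. Proof of Theorem 2

### Class (S): upper bound

We have $\delta=4\rho/(1+\rho)^2$. The operator $B$ is self-adjoint with spectrum in $[1,\bar\lambda]$, where
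$$\bar\lambda=\frac1{1-\delta}=\frac{(1+\rho)^2}{(1-\rho)^2}.$$
Define
$$\lambda(\zeta)=\frac{(1-\rho\zeta)(1-\rho/\zeta)}{(1-\rho)^2},\qquad D(\zeta)=\zeta^{k-1}\Big(\sum_{i=0}^{k-1}(\rho/\zeta)^i\Big)^2.$$
The function $\lambda(\zeta)$ is affine in $\zeta+1/\zeta$ and maps the unit circle onto $[1,\bar\lambda]$. The exponents of $\zeta$ in $D$ lie between $-(k-1)$ and $k-1$. Hence
$$D(\zeta)+D(1/\zeta)=Q(\lambda(\zeta))$$
for a real polynomial $Q$ of degree at most $k-1$.

For $|\zeta|=1$, summing the geometric series gives
$$\lambda\,|Q(\lambda)|\le\frac{2\,|1-(\rho/\zeta)^k|^2}{(1-\rho)^2}\le\frac{2(1+\rho^k)^2}{(1-\rho)^2}.$$
Since $\lambda(1/\rho)=0$ and $D(\rho)>0$,
$$Q(0)\ge D(1/\rho)=\rho^{1-k}\,\frac{(1-\rho^{2k})^2}{(1-\rho^2)^2}.$$
Thus $q=Q/Q(0)$ satisfies
$$\delta\lambda|q(\lambda)|\le\frac{8\rho^k}{(1-\rho^k)^2}\qquad\text{on }[1,\bar\lambda].$$
Now (9) gives the upper bound on $\psi_k$. If $\rho^k\le1/10$, then $W_k\le\psi_k\le10\Gamma\rho^k$. Otherwise $10\Gamma\rho^k\ge1\ge W_k$.

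### Class (S): lower bound

Let $p_k$ be the Chebyshev polynomial of degree $k$ for $[1,\bar\lambda]$, normalized by $p_k(0)=1$. Its maximum modulus on this interval is
$$t_k=\frac{2\rho^k}{1+\rho^{2k}}. \tag{11}$$
It takes the values $(-1)^jt_k$ at points $1=\lambda_0<\lambda_1<\dots<\lambda_k=\bar\lambda$.

Let $w_0,\dots,w_k$ be the Lagrange weights for evaluation at $0$ from these $k+1$ nodes. The sign of $w_j$ is $(-1)^j$, so $p_k(0)=1$ gives $\sum_j|w_j|=1/t_k$. Moreover,
$$w_0=\prod_{i\ge1}\frac{\lambda_i}{\lambda_i-1}\ge1,\qquad|w_j|=\frac{|\ell_j|}{\lambda_j-1}\quad(j\ge1),$$
where the $\ell_j$ belong to the nodes $\lambda_1,\dots,\lambda_k$. Hence
$$\Sigma\le\frac1{t_k}-1=\frac{(1-\rho^k)^2}{2\rho^k}.$$

To realize these nodes, put $g_j=((1-1/\lambda_j)/\epsilon)^{1/N}\in(0,g]$ for $1\le j\le k$. Take backward Euler with $M=I$ and $K=\operatorname{diag}((g_j^{-1}-1)/\tau)$. Lemma 6 gives the lower bound on $\psi_k$. The lower bound on $W_k$ follows from Theorem 1 and $F(t)\ge\min\{1,t/2\}$.

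### Class (C): upper bound

We use von Neumann's inequality [14]: if $\|S\|\le1$ and $\varphi$ is rational without poles in the closed unit disc, then $\|\varphi(S)\|\le\max_{|y|=1}|\varphi(y)|$.

Put $S=G^N/\gamma$, so that $B=(I-\delta S)^{-1}$. Let $z(\lambda)=1-(1-\delta^2)\lambda$. With $\lambda=(1-\delta y)^{-1}$ we have
$$z=\delta\,\frac{\delta-y}{1-\delta y}.$$
This maps the circle $|y|=1$ bijectively onto $|z|=\delta$. In particular,
$$\|z(B)\|\le\delta. \tag{12}$$

The polynomial $p=(z^k-\delta^{2k})/(1-\delta^{2k})$ in $\lambda$ satisfies $p(0)=1$ and $p(1)=0$. So $p=(1-\lambda)q$ with $q\in\mathcal Q_k$. Since $\lambda-1=\delta y\lambda$, on $|y|=1$ we have
$$|\delta\lambda q(\lambda)|=|p(\lambda)|\le\frac{\delta^k+\delta^{2k}}{1-\delta^{2k}}=\frac{\delta^k}{1-\delta^k}.$$
As a function of $y$, $\delta\lambda q(\lambda)$ has its only pole at $1/\delta$. Von Neumann's inequality and (9) give $\psi_k\le\Gamma\delta^k/(1-\delta^k)$.

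### Class (C): equality

Let $z_1,\dots,z_k$ be the roots of $z^k=-\delta^k$, and let $y_j$ and $\lambda_j$ be the corresponding points. Choose $g_j\ne-1$ with $g_j^N=\gamma y_j$, so that $|g_j|=g$. Let $G$ be the real form of $\operatorname{diag}(g_j)$. It is the Crank–Nicolson propagator for $M=I$ and $K=(2/\tau)(I-G)(I+G)^{-1}$.

Lagrange weights are invariant under the affine change from $\lambda$ to $z$, which sends $0$ to $1$. Therefore
$$|\ell_j|=\frac{1+\delta^k}{k\,\delta^{k-1}|1-z_j|},\qquad|\lambda_j-1|=\frac{|\delta^2-z_j|}{1-\delta^2}=\frac{\delta\,|1-z_j|}{1-\delta^2}.$$
Next,
$$\frac{1-\delta^2}{|1-z_j|^2}=1+2\operatorname{Re}\sum_{n\ge1}z_j^n.$$
The average of this expression over $j$ is $1+2\sum_{i\ge1}(-\delta^k)^i=(1-\delta^k)/(1+\delta^k)$. Hence $\Sigma=(1-\delta^k)/\delta^k$, and Lemma 6 gives equality. The statements about $W_k$ follow from Theorem 1. ∎

## 6. Proofs of Theorems 3–5

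**Proof of Theorem 3.** (a) The hypothesis implies $\epsilon<1$. Apply Theorem 2(b) with $g=1$. In either norm, a cycle multiplies the residual norm by at most
$$c_0\sqrt N\,\frac{\epsilon^m}{1-\epsilon^m}\le\eta.$$

(b) On $[0,\Lambda]$, the function $x(\mu)=(1+T\mu/N)^{-N}$ satisfies $x\ge e^{-T\Lambda}$ and $-x'\ge Te^{-2T\Lambda}$. Apply Lemma 6 with $g=\|G\|$ to the $m$ given eigenvalues. Since $\Gamma\ge\sqrt N$ and $0<1-\epsilon x_j\le1$,
$$\psi_m\ge c_1\sqrt N\,\epsilon^m,\qquad c_1=m^{-1}e^{-T\Lambda}\big(\Delta Te^{-2T\Lambda}\big)^{m-1}.$$
Take $C=\max\{2,4/c_1\}$ and suppose $\epsilon^m\sqrt N\ge Cc_0$. In either norm we then have $\nu\le c_0/\sqrt N\le1/2$ and $\psi_m\ge4$. Theorem 1 gives $W_m=1$.

The residual $r_m$ is an orthogonal projection of $r_0$, so equality of norms forces $r_m=r_0$. Every restart then repeats the same cycle. Since $A$ is invertible, this $r_0$ arises from some initial guess. ∎

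**Proof of Theorem 4.** Let $\tilde r$ be the preconditioned residual of $\tilde y$. Then $r_0=(I-A)\tilde r=-UE^*\tilde r$ lies in $\operatorname{ran}V$. By (7), this subspace is invariant under $A$. All later residuals stay in it, with or without restarts.

Since $B$ commutes with $G$, every polynomial $p$ satisfies
$$\|p(A)Vw\|^2=\|Vp(B)w\|^2=\sum_{n=1}^N\|p(B)G^nw\|^2\le\|p(B)\|^2\,\|Vw\|^2.$$
For (a), use $p=z^i$ and (12) on each complete or partial cycle of length $i$. For the first bound in (b), use $p_k$ and (11).

For the second bound, let $\lambda_j=(1-\epsilon x_j)^{-1}$ and $p(\lambda)=\prod_{j\le k}(1-\lambda/\lambda_j)$. This polynomial vanishes at $\lambda_1,\dots,\lambda_k$. For $i>k\ge j$,
$$0\le1-\lambda_i/\lambda_j\le1-1/\lambda_j=\epsilon x_j.$$
Thus
$$\|p(B)\|\le\epsilon^kx_1\cdots x_k. \tag{13}$$

Finally, if $\tilde y=0$ then $\tilde r=Au$, and (7) gives $r_0=-\epsilon VB^2u^N$. The last claim follows from (8) and $\|B\|\le(1-\delta)^{-1}$. ∎

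**Proof of Theorem 5.** Part (a) follows from Theorem 4(b) and (3).

(b) Use the polynomial in (13), with $k-1$ in place of $k$, as $q$. Together with (8), this gives
$$W_k\le\psi_k\le\frac{\sqrt N\,\epsilon^k}{1-\epsilon x_1}\prod_{j<k}x_j. \tag{14}$$
By (3), $(1-\epsilon x_1)^{-1}\le1+1/(cT)$. If $cTj^{2/d}\le N$, then $x_j\le\exp(-cTj^{2/d}/2)$. So for $k\ge2$ with $cTk^{2/d}\le N$,
$$W_k\le C_1\sqrt N\exp(-c_2k^{1+2/d}),$$
where $C_1,c_2>0$ depend only on $c$, $T$ and $d$. Take $k$ to be a sufficiently large constant times $(\log N)^{d/(d+2)}$. This choice is admissible for large $N$ and makes the right side tend to $0$.

(c) Here $\mu_j=4h^{-2}\sin^2(jh/2)$ with $h=\pi/(J+1)$. Uniformly for $j\le3k_N$,
$$-\log x_j=Tj^2+O(j^4h^2+j^4/N)=Tj^2+o(1).$$
For large $N$, it follows that $|x_i-x_j|\ge(1-e^{-T})x_i$ for distinct $i,j\le3k_N$. Lemma 6 gives
$$\psi_k\ge\frac{\sqrt N\,\epsilon^k}{k}\,(1-e^{-T})^{k-1}\prod_{j\le k}x_j\qquad(k\le3k_N).$$
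Combining this with (14),
$$\log\psi_k=\tfrac12\log N-\tfrac13Tk^3+O(k^2).$$
So $\psi_k\to\infty$ at $k=\lfloor(1-\omega)k_N\rfloor$, and $\psi_k\to0$ at $k=\lceil(1+\omega)k_N\rceil$. Theorem 1 and the monotonicity of $W_k$ in $k$ finish the proof. ∎

## 7. BDF schemes

Lin and Ng also implement the preconditioner for $s$-step BDF schemes, without a convergence theorem. With BDF coefficients $a_0,\dots,a_s$,
$$P=\Big(\sum_{j=0}^sa_jZ_\epsilon^j\Big)\otimes M+\tau I\otimes K,$$
and $L$ is the same matrix with $\epsilon=0$. In the next theorem, the stability constant stays outside the $k$th power, so no smallness of $\epsilon$ is needed.

**Theorem 7.** *Let $0<\epsilon<1$ and $N>s$. Assume either that $s\le6$ and $K$ is symmetric positive semidefinite, or that $s=2$ and $K+K^T\succeq0$. There is a constant $C_s$, depending only on $s$, such that*
$$W_k\le C_s\sqrt N\,\frac{\epsilon^k}{1-\epsilon^k}.$$
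*From a corrected start, $\|r_k\|\le C_s\sqrt s\,\epsilon^k\|r_0\|$.*

*Proof.* We first recover the structure (7). Let $G$ now denote the companion operator on $H^s$, which advances $s$ consecutive values of the homogeneous recurrence by one step. Let $V$ map starting values $(y^{1-s},\dots,y^0)$ to the solution $(y^1,\dots,y^N)$ of that recurrence. Let $E^*$ extract the last $s$ blocks. Then $E^*V=G^N$.

Write $\mathcal D(w,y)$ for the left side of the recurrence at steps $1,\dots,N$, with starting values $w$. Then
$$Ly=\mathcal D(0,y),\qquad Py=\mathcal D(\epsilon E^*y,y),\qquad\mathcal D(w,Vw)=0.$$
By linearity, $P=L(I-\epsilon VE^*)$.

Next, there is an inner product norm $|\cdot|$ on $H^s$ with
$$\|w\|\le|w|\le C_s\|w\|,\qquad|Gw|\le|w|. \tag{15}$$
This is classical stability theory [13, Chapter V]; we recall the argument.

For $s=2$, take $|(a,b)|^2$ to be a fixed multiple of $\|b\|^2+\|2b-a\|^2$. If $G(a,b)=(b,c)$, then
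$$0\ge2\langle3c-4b+a,c\rangle=\|c\|^2+\|2c-b\|^2-\|b\|^2-\|2b-a\|^2+\|c-2b+a\|^2,$$
which proves (15).

For symmetric $K$, the operator $G$ is an orthogonal sum of $s\times s$ companion matrices $G(t)$ with $t=\tau\mu_j$. These depend continuously on $t\in[0,\infty]$. For $s\le6$, $G(t)$ has spectral radius below 1 when $0<t\le\infty$. The matrix $G(0)$ has the simple eigenvalue 1, and its other eigenvalues lie in the open unit disc [13, §V.2].

Near any $t_0\in(0,\infty]$, use an inner product in which $G(t_0)$ is a strict contraction. Near $t_0=0$, split off the simple eigenvalue by a continuous similarity, and do the same on the remaining block. Compactness of $[0,\infty]$ gives (15).

By (15), $B=(I-\epsilon G^N)^{-1}$ exists, (7) holds, and $\|Vw\|\le\sqrt N\,|w|$. Use the polynomial $q$ from the class (C) upper bound with $\delta=\epsilon$, and apply von Neumann's inequality in the norm $|\cdot|$. This gives
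$$W_k\le\|\epsilon VBq(B)\|\le C_s\sqrt N\,\frac{\epsilon^k}{1-\epsilon^k}.$$

For a corrected start, $r_0=Vw$ for some $w$. Each of $y^1,\dots,y^N$ occurs between 1 and $s$ times among the blocks of $G^sw,\dots,G^Nw$. Hence, for every $w$,
$$\|Vw\|^2\le\sum_{n=s}^N\|G^nw\|^2\le s\,\|Vw\|^2.$$
By (12) and (15), $\|z(B)^k\|\le C_s\epsilon^k$. Since $z(B)$ commutes with $G$,
$$\|r_k\|\le\|Vz(B)^kw\|\le C_s\sqrt s\,\epsilon^k\,\|Vw\|.\qquad∎$$

## 8. Scope

All results concern left preconditioning in exact arithmetic, with $P^{-1}$ applied exactly, as in the theorem of Lin and Ng. Inexact spatial solves are not covered. In Theorem 2(a), a factor of 4 remains between the two bounds on $\psi_k$. For BDF schemes with $s\ge2$ we prove upper bounds only.
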